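# A Short Proof that Impartial Strong Sample Mechanisms Use a Fixed Sample

Claude

*Autonomous unpublished manuscript*

## Abstract

In impartial selection, the members of a community nominate each other for an award, and nobody may influence her own chance of receiving it. A strong sample mechanism picks the winner among the nominees of a sample whose members cannot alter the sample by changing their votes. Caragiannis, Christodoulou and Protopapas showed that, when everybody casts one vote, the sample of an impartial deterministic mechanism of this kind cannot depend on the votes at all. This characterization yields tight additive approximation bounds of $n-2$ and $\Theta(\sqrt n)$ for the deterministic and randomized mechanisms of the class.

We prove the characterization in under a page, by two minimality arguments. The proof covers samples of any size and randomized choices of the winner. We also show that allowing empty samples creates exactly one exception, on three agents, and we shorten the analysis of the two sampling mechanisms of the same paper.

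## 1 Introduction

A community wants to honor one of its members, and asks the members themselves for nominations. These form a directed graph, and the natural winner is a vertex of highest in-degree. A contender, however, might gain by withholding her vote from a rival. A mechanism is *impartial* if no agent's vote affects her own probability of winning. This requirement is due to Holzman and Moulin [8] and Alon et al. [1].

Caragiannis, Christodoulou and Protopapas [3] measured the cost of impartiality by the difference between the highest in-degree and that of the winner. They kept this difference small by letting a random sample of agents propose the candidates. Could a sample chosen in the light of the votes do better? Their main structural theorem [3, Theorem 3] rules this out for *strong sample mechanisms* in the single nomination model: impartiality forces the sample to be fixed in advance.

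The proof in [3] takes several pages. It treats deviations by winners and by other vertices separately. For winners, it uses induction on the in-degree and follows two parallel sequences of profiles. The induction step builds a tree of voters, dismantles it using three auxiliary profiles per vertex, and then rebuilds it in reverse order.

*Our contribution.* We give a short, self-contained proof of this theorem (Theorem 3 below). Starting from a cycle through all vertices, we find a profile in which everybody else votes for one sampled vertex $r$. Let $S$ be its sample. We then take a profile with a different sample in which as few vertices outside $S$ as possible fail to vote for $r$. Minimality forces every sampled vertex outside $S$ to vote for $r$, so such vertices cannot support any other candidate. One pair of profiles then shows that the sample has lost no member of $S$, and a second pair shows that it has gained no other vertex. No tree has to be built and no sequence of moves has to be undone.

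Two devices come from [3]: arranging the votes of the sample so that a single candidate remains, and redirecting votes towards a sampled vertex. The simplification comes from the starting profile and from the quantity that is minimized.

The argument in [3] tacitly takes samples to be nonempty, although the definition there does not require this. A separate argument (Theorem 4) removes the assumption for every $n\ne3$ and finds the unique exception for $n=3$. For completeness, we also give condensed proofs of the two upper bounds of [3]. These use the same ideas as the originals and are not needed for Theorem 3.

*Related work.* Holzman and Moulin [8] took an axiomatic approach to the single nomination model. Alon et al. [1] studied multiplicative approximation with arbitrary nominations, and Fischer and Klimm [6] attained the optimal ratio of $2$. Bousquet et al. [2] showed that ratios close to $1$ are possible when the highest in-degree is large. Cembrano, Fischer and Klimm [5] improved the multiplicative bounds for single nominations.

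For additive approximation, Cembrano et al. [4] gave a deterministic $O(\sqrt n)$-additive mechanism for single nominations, necessarily outside the class studied here. They also raised the deterministic lower bound for arbitrary nominations from the value $3$ of [3] to $n-1$. We know of no proof of the characterization other than the one in [3].

## 2 Preliminaries

Let $N$ be a set of $n\ge2$ vertices. A *profile* $\mathbf x$ is a directed graph on $N$ without loops, whose edges we call votes. In the *single nomination model*, each vertex $v$ votes for exactly one vertex $x_v\ne v$. A *star with center $r$* is such a profile in which all other vertices vote for $r$. Cycles are directed and may have length two.

We write $\delta(v)$ for the in-degree of $v$, $\delta_S(v)$ for the number of votes that $v$ receives from $S$, and $\Delta$ for the highest in-degree.

A *selection mechanism* maps each profile to a winner or to no winner, possibly at random. It is *impartial* if the probability that a vertex wins is unchanged whenever only the votes of that vertex change. Its *loss* is $\Delta$ minus the in-degree of the winner, or $\Delta$ if nobody wins. It is *$\alpha$-additive* if its expected loss is at most $\alpha$ on every profile.

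## 3 Upper Bounds

This section treats the two randomized mechanisms of [3]. Both form a sample $S$ from $k$ independent uniform draws from $N$, and break ties by a fixed order. Let $u^*$ be a vertex of in-degree $\Delta$, and note that $\Pr[u^*\in S]\le k/n$.

### 3.1 The Sample and Vote Mechanism

Let $W$ consist of the vertices outside $S$ that receive a vote from $S$. The mechanism returns a vertex of $W$ maximizing $\delta_{N\setminus W}$, or nobody if $W=\emptyset$.

**Theorem 1** ([3]). *With single nominations, Sample and Vote is impartial and $(2k+n/k)$-additive. For $k=\Theta(\sqrt n)$, this guarantee is $\Theta(\sqrt n)$.*

*Proof.* Given $S$, no vertex affects its own membership in $W$, and the votes of the members of $W$ are ignored. This gives impartiality.

If $u^*\in W$, the winner has in-degree at least $\delta_{N\setminus W}(u^*)\ge\Delta-|W|\ge\Delta-k$. Otherwise, either $u^*$ was drawn or none of its voters was. Since $te^{-t}\le 1$, the expected loss is at most
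$$k+\Delta\left(\frac kn+e^{-k\Delta/n}\right)\le 2k+\frac nk.\qquad\blacksquare$$

### 3.2 The Sample and Poll Mechanism

Here out-degrees are arbitrary. The mechanism returns a vertex outside $S$, if there is one, maximizing $\delta_S$. Repeated draws count with multiplicity.

**Theorem 2** ([3]). *For $k=\lceil(4n^2\ln n)^{1/3}\rceil$, Sample and Poll is impartial and $(2k+2)$-additive. This guarantee is $\Theta(n^{2/3}\ln^{1/3}n)$.*

*Proof.* Only the votes of $S$ count, and its members cannot win, so the mechanism is impartial.

Hoeffding's inequality [7] states that a sum $X$ of $k$ independent $\{0,1\}$-valued variables satisfies $\Pr[|X-\mathbb EX|\ge\nu]\le2e^{-2\nu^2/k}$ for $\nu\ge0$. Hence, for each vertex $v$,
$$\Pr\left[\left|\tfrac nk\delta_S(v)-\delta(v)\right|\ge\tfrac k2\right]\le2e^{-k^3/(2n^2)}\le\frac{2}{n^2}.$$
Except with probability at most $(k+2)/n$, all $n$ estimates $\frac nk\delta_S(v)$ are therefore accurate to within $k/2$ and $u^*\notin S$. In that case the loss is at most $k$. The loss never exceeds $n$, so its expectation is at most $2k+2$. $\blacksquare$

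## 4 Lower Bounds

From now on we work in the single nomination model. Section 4.1 proves the characterization and derives the lower bounds. Section 4.2 deals with empty samples.

### 4.1 Strong Sample Mechanisms

A *deterministic sample mechanism* $(g,f)$ assigns to each profile $\mathbf x$ a sample $g(\mathbf x)\subseteq N$, whose members we call *sampled*. Its set of candidates is
$$W(\mathbf x)=\{x_v: v\in g(\mathbf x)\}\setminus g(\mathbf x).$$
The selection mechanism $f$ picks a winner from $W(\mathbf x)$, possibly at random. Nobody wins exactly when $W(\mathbf x)$ is empty.

**Definition 1** ([3]). The mechanism is *strong* if changing the vote of a sampled vertex never changes the sample.

We use only two properties of an impartial strong sample mechanism.

- **(S)** Any number of sampled vertices can change their votes without changing the sample.
- **(I)** If $W(\mathbf x)=\{u\}$, then $u$ still has a sampled voter after any change of its own vote.

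Property (S) is Definition 1 applied repeatedly. Property (I) holds because $u$ wins with probability $1$ before the change, and hence also after it.

**Theorem 3** ([3]). *Let $(g,f)$ be an impartial deterministic strong sample mechanism for single nominations, with nonempty samples. Then $g$ is constant.*

We first show that votes can be gathered at a sampled vertex, with cycles as the only obstacle. This step does not use the assumption that samples are nonempty.

**Lemma 1.** *If $r\in g(\mathbf x)$, then $r$ is sampled in a profile of the following form. Some cycles of $\mathbf x$ that avoid $r$ (possibly none) are kept, their vertices are not sampled, and every remaining vertex other than $r$ votes for $r$.*

*Proof.* Consider the profiles $\mathbf y$ with $r\in g(\mathbf y)$ and $y_v\in\{x_v,r\}$ for all $v\ne r$. The profile $\mathbf x$ is one of them. Choose one for which $U=\{v\ne r:y_v\ne r\}$ is smallest. No vertex of $U$ is sampled, since by (S) it could switch its vote to $r$.

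Suppose that some $u\in U$ has no voter in $U$. Let $r$ vote for $u$. All other sampled vertices vote for $r$, so $u$ is the only candidate. Now let $u$ switch to $r$. The only voter of $u$ is $r$, so $r$ is still sampled by (I). This contradicts the minimality of $U$.

Thus every vertex of $U$ receives one of the $|U|$ votes cast by $U$. These votes therefore permute $U$, which makes $U$ a union of cycles of $\mathbf x$. $\blacksquare$

*Proof of Theorem 3.* Apply Lemma 1 to a cycle through all $n$ vertices and a vertex $r$ in its sample. No cycle avoids $r$, so we obtain a star whose center $r$ is sampled. Let $S$ be the sample of this star, and define
$$d(\mathbf x)=|\{v\notin S:x_v\ne r\}|.$$
Suppose that $g(\mathbf x)\ne S$ for some $\mathbf x$, and choose such a profile with $m=d(\mathbf x)$ minimum. By (S), we have $m\ge1$. Moreover,

> $(*)$ in every profile with $d\le m$, each sampled vertex outside $S$ votes for $r$.

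Otherwise that vertex could switch to $r$ and remain sampled, giving a profile with $d<m$ whose sample is not $S$.

Fix $u\notin S$ with $x_u\ne r$. We may assume that all of $S$ votes for $u$ in $\mathbf x$. Indeed, this change preserves $d$, and if it made the sample equal to $S$, then by (S) the sample would have been $S$ before. Put $T=g(\mathbf x)\ne S$. By $(*)$, all of $T\setminus S$ votes for $r$, and so $u\notin T$.

*Case 1: there is a vertex $s\in S\setminus T$.* Let all of $S\cap T$ vote for $s$, and call the result $\mathbf z$. Its sample is $T$, whose members vote for $s$ or $r$. So $u$ has no sampled voter in $\mathbf z$.

Now let $u$ switch to $r$. Then $d=m-1$, so the sample is $S$. Its members vote for $s$ or $u$, and $s$ votes for $u$. Thus $u$ is the only candidate, and switching back to $\mathbf z$ contradicts (I).

*Case 2: $S\subseteq T$, and there is a vertex $t\in T\setminus S$.* Let all of $S$ vote for $t$, and let $t$ vote for $u$. The sample is still $T$. Its members other than $t$ vote for $t$ or $r$, both of which are in $T$. Thus $u$ is the only candidate.

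Now let $u$ switch to $r$. Then $d=m$, because $t$ has replaced $u$ in the count. The members of $S$ vote for $t$, and by $(*)$ all sampled vertices outside $S$ vote for $r$. So $u$ has no sampled voter, contradicting (I). $\blacksquare$

The lower bounds follow as in [3]. By a *randomized* impartial strong sample mechanism we mean a probability distribution over deterministic impartial ones. Sample and Vote is an example.

**Corollary 1** ([3]). *Let $n\ge4$. An $\alpha$-additive impartial strong sample mechanism has $\alpha\ge n-2$ if it is deterministic, and $\alpha=\Omega(\sqrt n)$ if it is randomized.*

*Proof.* By Theorem 3, the distribution of the sample does not depend on the profile. On a star, the loss is at least $n-2$ whenever the center is sampled. This proves the first bound. It also proves the second if some vertex is sampled with probability above $1/\sqrt n$.

Otherwise, let $k=\lfloor\sqrt n/2\rfloor$ and fix a vertex $u$. Arrange the other vertices into $k$ paths leading to $u$, and let $u$ vote for the first vertex of one path. Then $\delta(u)=k$, and all other in-degrees are at most $1$. With probability at least $1/2$, no voter of $u$ is sampled. The expected loss is therefore at least $(k-1)/2$. $\blacksquare$

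### 4.2 Empty Samples

If samples may be empty, Theorem 3 has an exception. For $n=3$, let $g_0(\mathbf x)$ be the set of vertices of in-degree $0$. This set is empty when $\mathbf x$ is a triangle. Otherwise two vertices vote for each other, and the sample consists of the third, whatever its vote. The mechanism is therefore strong. A vertex wins exactly when both others vote for it, so the mechanism is also impartial. We show that there is no other exception.

**Theorem 4.** *Let $(g,f)$ be an impartial deterministic strong sample mechanism for single nominations, with empty samples allowed. Then $g$ is constant, unless $n=3$ and $g=g_0$.*

*Proof.* Suppose that $g$ is not constant. The proof of Theorem 3 used nonemptiness only to find a star with a sampled center, so no such star exists.

Say that a cycle $C$ *admits* a vertex $r\notin C$ if $r$ is sampled when $C$ is present and all vertices outside $C\cup\{r\}$ vote for $r$. By (S), the vote of $r$ does not matter here. Since Lemma 1 cannot produce a star, we have:

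> $(\dagger)$ if $C$ is the only cycle of a profile, then every sampled vertex lies outside $C$ and is admitted by $C$.

We first show that some cycle admits a vertex. Among profiles with a nonempty sample, take one with the fewest cycles, and apply Lemma 1 to a sampled vertex $r$. At least one cycle is kept. Let $r$ vote for a vertex $u$ on it, making $u$ the only candidate. If a second cycle were kept, $u$ could switch to a vertex of that cycle. This would leave fewer cycles and, by (I), a nonempty sample. So exactly one cycle is kept, and it admits $r$.

Now let any cycle $C$ admit $r$, and let $p\to u$ be an edge of $C$. In the defining profile, let $r$ vote for $u$. By $(\dagger)$, $u$ is the only candidate, and its voters are $p$ and $r$. Every vertex has a path to $u$, so there is exactly one cycle however $u$ votes. If this cycle contains one of $p$ and $r$, then the other is sampled, by (I) and $(\dagger)$. Letting $u$ vote for $p$, for a vertex $t\notin C\cup\{r\}$, or for $r$ gives, respectively:

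1. The cycle $(u\,p)$ admits $r$.
2. The cycle $(u\,t\,r)$ admits $p$.
3. The cycle $(u\,r)$ admits $p$. If $C=(u\,p)$, then letting $p$ switch to $r$ also shows that $p$ is sampled in the star whose center $r$ votes for $u$.

By (1), some 2-cycle admits a vertex. If $n=3$, then by (3) all three 2-cycles do, and by $(\dagger)$ nothing else is ever sampled. Hence $g=g_0$.

If $n\ge4$, then (2) provides a triangle $(a\,b\,c)$ that admits some vertex $r$. By (1), each of $(a\,b)$, $(a\,c)$ and $(b\,c)$ admits $r$. By (3), both $b$ and $c$ are sampled in the star whose center $r$ votes for $a$. Let $b$ and $c$ vote for each other. The sample is unchanged by (S), and it contains $r$ because $(b\,c)$ admits $r$. So the center of that star is sampled, a contradiction. $\blacksquare$
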